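\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\bmmu}{{\bm{\mu}}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfy}{{\mathbf y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}

\begin{document}

\title[Linear Combinations of Powers Close to Integers]{Linear Combinations of Powers Close to Integers: a Short Proof of a Theorem by Kulkarni-Mavraki-Nguyen}
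\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\alpha_1,\ldots,\alpha_k$ be algebraic numbers, and let $q_1,\ldots,q_k$ vary in a number field with logarithmic height $o(n)$. Kulkarni, Mavraki, and Nguyen determined when $q_1\alpha_1^n+\ldots+q_k\alpha_k^n$ can be exponentially close to an integer for infinitely many $n$, extending theorems of Mahler and Corvaja-Zannier. We give a short proof of their theorem in its full generality. The Subspace Theorem is invoked once, to obtain an inequality for the growth rates of bases of a space of sequences. The rest consists of two exchanges of a basis vector and Kronecker's theorem on roots of unity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We regard $\Qbar$ as a subfield of $\C$ and write $\N=\{1,2,\ldots\}$. The distance from $x\in\C$ to the set of integers is denoted by $\Vert x\Vert_{\Z}$.

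A theorem of Mahler \cite{Mahler} from 1957 says that the powers of a rational number $\alpha>1$ cannot come exponentially close to integers infinitely often, unless $\alpha$ is itself an integer. His question of what happens for algebraic $\alpha$ was settled in 2004 by Corvaja and Zannier \cite[Theorem~1]{CZ}:

\begin{theorem}[Corvaja-Zannier]\label{thm:CZ}
If a real algebraic number $\alpha>1$ satisfies $\Vert\alpha^n\Vert_{\Z}<\theta^n$ for a fixed $\theta\in(0,1)$ and infinitely many $n\in\N$, then some power of $\alpha$ is a Pisot number.
\end{theorem}

Here a real algebraic integer $\beta>1$ is called Pisot when its remaining conjugates lie in the open unit disc. Kulkarni, Mavraki, and Nguyen \cite{KMN} replaced $\alpha^n$ by a sum $q_1\alpha_1^n+\ldots+q_k\alpha_k^n$ whose coefficients may move with $n$. Their statement uses two definitions. We write $G_{\Q}=\Gal(\Qbar/\Q)$, and $\bmmu\subset\Qbar^*$ stands for the roots of unity.

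\begin{definition}
We say that $(\alpha_1,\ldots,\alpha_k)\in(\Qbar^*)^k$ is non-degenerate when its entries are pairwise distinct modulo $\bmmu$.
\end{definition}

\begin{definition}\label{def:Pisot}
Given distinct $\beta_1,\ldots,\beta_k\in\Qbar^*$, let $\Omega$ be the union of their $G_{\Q}$-orbits. We say that $(\beta_1,\ldots,\beta_k)$ is pseudo-Pisot when the sum of the elements of $\Omega$ belongs to $\Z$ and $\Omega\setminus\{\beta_1,\ldots,\beta_k\}$ lies in the open unit disc.
\end{definition}

The letter $h$ stands for the absolute logarithmic Weil height. The purpose of this paper is to give a short proof of \cite[Theorem~1.4]{KMN}, which reads as follows:

\begin{theorem}[Kulkarni-Mavraki-Nguyen]\label{thm:main}
Fix a number field $K$, a number $\theta\in(0,1)$, a function $f:\N\to(0,\infty)$ with $f(n)=o(n)$, and a non-degenerate tuple $(\alpha_1,\ldots,\alpha_k)$ of algebraic numbers of modulus at least $1$. Suppose that
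$$\cM:=\left\{(n,q_1,\ldots,q_k)\in\N\times(K^*)^k:\ \Big\Vert\sum_{i=1}^k q_i\alpha_i^n\Big\Vert_{\Z}<\theta^n,\ \max_{i}h(q_i)<f(n)\right\}$$
is infinite. Then, with finitely many exceptions, each $(n,q_1,\ldots,q_k)\in\cM$ has the following properties, where $\sigma\in G_{\Q}$ and $i,j\in\{1,\ldots,k\}$ are arbitrary:
\begin{itemize}
\item[(i)] $(q_1\alpha_1^n,\ldots,q_k\alpha_k^n)$ is a pseudo-Pisot tuple;
\item[(ii)] $\alpha_1,\ldots,\alpha_k$ are algebraic integers;
\item[(iii)] the conditions $\sigma(q_i\alpha_i^n)=q_j\alpha_j^n$ and $\sigma(\alpha_i)/\alpha_j\in\bmmu$ are equivalent;
\item[(iv)] $\vert\sigma(\alpha_i)\vert<1$ unless $\sigma(\alpha_i)$ is equal modulo $\bmmu$ to one of $\alpha_1,\ldots,\alpha_k$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:CZ} is the case $k=1$, $q_1=1$ of (i) and (ii).

\begin{remark}
Like the original proof, ours gives (iv) with the sharper bound $\vert\sigma(\alpha_i)\vert\leq\theta$. For the consequences concerning linear recurrence sequences, see \cite[Corollaries~1.6 and~1.7]{KMN}.
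\end{remark}

The only deep result that we use is the Subspace Theorem of Schmidt and Schlickewei. Let us compare our use of it with the earlier ones. In \cite{KMN} it is applied to three systems of linear forms, each with its own height estimates. The first yields, by induction, a theorem of Skolem-Mahler-Lech type with moving coefficients \cite[Proposition~2.2]{KMN}. The second produces a linear relation among the terms of an unexpectedly small sum \cite[Proposition~2.3]{KMN}, and the first is then needed to exclude that relation. The third expands the nearest integer as a sum of powers \cite[Proposition~3.4]{KMN}. This comes after restricting $n$ to arithmetic progressions, sorting the $\alpha_i$ into Galois orbits, and writing the $q_i$ in a $\Q$-basis of $K$. The later papers of Kumar-Prasad \cite{KP} and Nair-Kumar-Rout \cite{NKR} adapt this argument to other settings and quote auxiliary results from it.

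We work in the vector space spanned by the nearest integer and the conjugates $\sigma(q_i\alpha_i^n)$, viewed as sequences, and we reverse the order of the first two steps. For \emph{linearly independent} terms there is no relation to exclude, so a sum of such terms grows as fast as each of them at every place in a suitable finite set. Kronecker's theorem turns this into the required statement of Skolem-Mahler-Lech type in two lines. The space is then graded by classes modulo $\bmmu$, and Theorem~\ref{thm:main} is read off from one identity: the $\sigma(q_i\alpha_i^n)$ are the graded components of the nearest integer. The induction and the three preparatory reductions disappear, and a single height estimate remains.

Several ingredients are borrowed. The plan of expanding the nearest integer, and the choice of bases in Step~1 of Proposition~\ref{prop:grading}, come from \cite[Lemma~3]{CZ} and \cite[Proposition~3.4]{KMN}. The latter is also our source for passing to a subsequence of minimal dimension. The exchange in Step~2 is the classical device for sums of $S$-units due to Evertse \cite{Evertse} and van der Poorten-Schlickewei \cite{vdPS}; see also \cite[Lemma~1]{CZ}. Proposition~\ref{prop:bases} merely restates the Subspace Theorem without coordinates, in the spirit of Faltings-W\"ustholz \cite{FW}.

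\section{An application of the Subspace Theorem}\label{sec:Subspace}
Let $L$ be a number field, $M_L$ its set of places, and $M_L^{\infty}$ the subset of archimedean ones. For $v\in M_L$ above the place $u$ of $\Q$, put $\vert x\vert_v=\vert\Norm_{L_v/\Q_u}(x)\vert_u^{1/[L:\Q]}$, so that the product formula holds. The heights of a non-zero vector $\bfx\in L^m$ and of a number $x\in L$ are
$$H(\bfx)=\prod_{v\in M_L}\max_{1\leq j\leq m}\vert x_j\vert_v\qquad\text{and}\qquad h(x)=\log H(1,x).$$
Thus $H$ is invariant under scaling, $h$ is invariant under conjugation, $\log H(\bfx)\leq\sum_j h(x_j)$, and $h(xy)\leq h(x)+h(y)$. Besides Northcott's theorem, we need three standard facts about $x\in L^*$ (see \cite[Chapter~1]{BG}):
\begin{itemize}
\item[(H1)] $e^{-h(x)}\leq\vert x\vert_v\leq e^{h(x)}$ for every $v\in M_L$.
\item[(H2)] $Dx$ is an algebraic integer for some $D\in\N$ with $\log D\leq[L:\Q]h(x)$, namely the leading coefficient of the minimal polynomial of $x$ over $\Z$.
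\item[(H3)] (Kronecker) If $\vert x\vert_v\leq1$ for every $v\in M_L$, then $x\in\bmmu$.
\end{itemize}

Let $S\supseteq M_L^\infty$ be a finite set of places, and let $\cO_S$ be the ring of $S$-integers. The following form of the Subspace Theorem is a special case of \cite[Theorem~7.2.2]{BG}, because $H(\bfx)\leq\prod_{v\in S}\max_j\vert x_j\vert_v$ for non-zero $\bfx\in\cO_S^m$.

\begin{theorem}\label{thm:Subspace}
Let $m\geq2$ and $\epsilon>0$. Suppose that for each $v\in S$ we are given a basis $\ell_{v1},\ldots,\ell_{vm}$ of the space of linear forms $L^m\to L$. Then finitely many hyperplanes of $L^m$ contain all non-zero $\bfx\in\cO_S^m$ with
$$\prod_{v\in S}\prod_{j=1}^m\vert\ell_{vj}(\bfx)\vert_v<H(\bfx)^{-\epsilon}.$$
\end{theorem}

Let $\cN\subseteq\N$ be infinite. The \emph{growth rate} at $v$ of a sequence $z:\cN\to L$ is
$$\rho_v(z):=\limsup_{n\in\cN,\ n\to\infty}\vert z(n)\vert_v^{1/n}.$$

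\begin{proposition}\label{prop:bases}
Let $V\neq0$ be an $L$-vector space of sequences $\cN\to L$ with a basis $y_1,\ldots,y_m$. Assume that:
\begin{itemize}
\item[(a)] $h(y_j(n))=O(n)$ for all $j$;
\item[(b)] there are $D(n)\in\N$ with $\log D(n)=o(n)$ and $D(n)y_j(n)\in\cO_S$ for all $j$;
\item[(c)] each non-zero element of $V$ has only finitely many zeros.
\end{itemize}
Then for every choice of bases $B_v$ of $V$, one for each $v\in S$, we have
\begin{equation}\label{eq:bases}
\prod_{v\in S}\prod_{b\in B_v}\rho_v(b)\geq1.
\end{equation}
\end{proposition}

\begin{proof}
All the growth rates are finite by (a) and (H1). Suppose that their product is less than some $\eta<1$. Put $\bfy(n)=D(n)\cdot(y_1(n),\ldots,y_m(n))\in\cO_S^m$. For large $n$, this vector is non-zero by (c), and $H(\bfy(n))\leq C^n$ for a constant $C>1$ by (a). Define $\epsilon>0$ by $C^{-\epsilon}=\eta$. Write each $b\in V$ as $\ell_b(y_1,\ldots,y_m)$ with a linear form $\ell_b$, so that $\{\ell_b:b\in B_v\}$ is a basis of linear forms for each $v$. For large $n\in\cN$,
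$$\prod_{v\in S}\prod_{b\in B_v}\vert\ell_b(\bfy(n))\vert_v\leq D(n)^m\prod_{v\in S}\prod_{b\in B_v}\vert b(n)\vert_v<\eta^n\leq H(\bfy(n))^{-\epsilon}.$$
If $m=1$, this is impossible, since the product formula bounds the left side below by a positive constant. If $m\geq2$, Theorem~\ref{thm:Subspace} gives a non-zero linear form $\ell$ such that $\ell(y_1,\ldots,y_m)$ has infinitely many zeros, contrary to (c).
\end{proof}

\section{The Key Steps in the Proof of Theorem~\ref{thm:main}}\label{sec:key}

\subsection{The setup}\label{subsec:setup}
We keep the hypotheses of Theorem~\ref{thm:main}. Let $L\subset\Qbar$ be a finite Galois extension of $\Q$ containing $K$ and the $\alpha_i$, with group $G$. Choose a finite set $S\supseteq M_L^\infty$ of places such that $\sigma\alpha_i$ is an $S$-unit for all $\sigma\in G$ and all $i$.

Let $\cM_0\subseteq\cM$ be infinite. By Northcott's theorem, the first coordinates of its elements form an infinite set $\cN$. For each $n\in\cN$ pick one tuple $(n,q_1(n),\ldots,q_k(n))$ in $\cM_0$. Put $x_i(n)=q_i(n)\alpha_i^n$, let $p(n)$ be an integer nearest to $\sum_i x_i(n)$, and put
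$$r:=p-x_1-\ldots-x_k,\qquad\text{so that }\vert r(n)\vert<\theta^n.$$
The group $G$ acts on sequences $\cN\to L$ through their values. We call the sequences $\sigma x_i$, for $\sigma\in G$ and $1\leq i\leq k$, the \emph{terms}. Let $V$ be the $L$-vector space spanned by $p$ and the terms.

\emph{Replace $\cN$ by an infinite subset for which $\dim V$ is as small as possible.} Then condition (c) of Proposition~\ref{prop:bases} holds: if a non-zero element of $V$ had infinitely many zeros, restriction to these zeros would lower the dimension. Conditions (a) and (b) hold for any basis chosen among $p$ and the terms. Indeed, the terms have height $O(n)$, and so does the integer $p(n)$ because $\vert p(n)\vert\leq1+\sum_i\vert x_i(n)\vert\leq e^{O(n)}$. For $D(n)$ we take the product of the denominators of $q_1(n),\ldots,q_k(n)$ given by (H2). Hence \eqref{eq:bases} holds in $V$.

We record the growth rates that we know. Since $h(q_i(n))=o(n)$, (H1) gives
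\begin{equation}\label{eq:terms}
\rho_v(\sigma x_i)=\lim_{n\in\cN,\ n\to\infty}\vert\sigma x_i(n)\vert_v^{1/n}=\vert\sigma\alpha_i\vert_v\qquad(v\in M_L).
\end{equation}
Since $L/\Q$ is Galois, for each $v\in M_L^\infty$ there are $\sigma_v\in G$ and $d_v>0$ with $\vert\sigma_v x\vert_v=\vert x\vert^{d_v}$ for all $x\in L$. For the place $v_0$ given by the inclusion $L\subset\C$ we take $\sigma_{v_0}=\mathrm{id}$. Then
\begin{equation}\label{eq:pr}
\rho_v(\sigma_v r)\leq\theta^{d_v}<1\quad(v\in M_L^\infty),\qquad\rho_v(p)\leq1\quad(v\notin M_L^\infty).
\end{equation}

Finally, let $[\beta]$ denote the class of $\beta\in L^*$ modulo roots of unity. The group $G$ acts on classes, and a class $c$ has well-defined absolute values $\vert c\vert$ and $\vert c\vert_v$. Let $\cC$ be the set of all classes $[\sigma\alpha_i]$. They consist of $S$-units, so (H3) shows that for $c,c'\in\cC$,
\begin{equation}\label{eq:Kronecker}
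\vert c'\vert_v\leq\vert c\vert_v\ \text{ for all }v\in S\quad\Longrightarrow\quad c'=c.
\end{equation}
The \emph{class} of the term $\sigma x_i$ is $[\sigma\alpha_i]$. By \eqref{eq:terms} and \eqref{eq:Kronecker}, it depends only on the sequence $\sigma x_i$. For $c\in\cC$, let $V_c$ be the span of the terms of class $c$. Note that $\sigma V_c=V_{\sigma c}$.

\subsection{The Two Key Propositions}

\begin{proposition}\label{prop:grading}
We have $V=\bigoplus_{c\in\cC}V_c$. Moreover, if $z_c$ denotes the component of $z\in V$ in $V_c$, then
\begin{equation}\label{eq:growth}
z_c\neq0\quad\Longrightarrow\quad\vert c\vert_v\leq\rho_v(z)\ \text{ for all }v\in S.
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be the span of all the terms, and let $B$ be a basis of $U$ consisting of terms. By \eqref{eq:terms} and the product formula,
\begin{equation}\label{eq:equality}
\prod_{v\in S}\prod_{b\in B}\rho_v(b)=1.
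\end{equation}

\emph{Step 1: $B$ is a basis of $V$.} Otherwise $V=U\oplus Lp$. As $\sigma_v r\equiv p$ modulo $U$, we may then take $B_v=B\cup\{\sigma_v r\}$ for archimedean $v$, and $B_v=B\cup\{p\}$ for the other $v\in S$. By \eqref{eq:pr} and \eqref{eq:equality}, these bases violate \eqref{eq:bases}.

\emph{Step 2: if $b\in B$ has a non-zero coefficient in the expansion of $z\in V$, then $\rho_w(b)\leq\rho_w(z)$ for every $w\in S$.} Let $B_w$ be the basis obtained from $B$ by exchanging $b$ for $z$, and let $B_v=B$ for $v\neq w$. In view of \eqref{eq:equality}, inequality \eqref{eq:bases} says that $\rho_w(z)/\rho_w(b)\geq1$.

\emph{Step 3: the grading.} Apply Step~2 to a term $z$ of class $c$. By \eqref{eq:terms} and \eqref{eq:Kronecker}, every $b\in B$ occurring in $z$ also has class $c$. Hence the elements of $B$ of class $c$ form a basis of $V_c$, and so $V=\bigoplus_c V_c$. Now if $z\in V$ and $z_c\neq0$, then some $b\in B$ of class $c$ occurs in $z$, and Step~2 gives \eqref{eq:growth}.
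\end{proof}

Taking $z=r$ and $v=v_0$ in \eqref{eq:growth}, and using \eqref{eq:pr}, we obtain
\begin{equation}\label{eq:small}
r_c\neq0\quad\Longrightarrow\quad\vert c\vert\leq\theta.
\end{equation}

\begin{proposition}\label{prop:identity}
For all $\sigma\in G$ and $1\leq i\leq k$, we have $\sigma x_i=p_{[\sigma\alpha_i]}$.
\end{proposition}

\begin{proof}
By non-degeneracy, $x_1,\ldots,x_k$ have distinct classes, so $r_{[\alpha_i]}=p_{[\alpha_i]}-x_i$. Since $\vert\alpha_i\vert\geq1>\theta$, this component vanishes by \eqref{eq:small}. Thus $x_i=p_{[\alpha_i]}$. On the other hand, $\sigma p=p$ and $\sigma V_c=V_{\sigma c}$, so the uniqueness of components gives $\sigma(p_c)=p_{\sigma c}$ for every $c\in\cC$. Take $c=[\alpha_i]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Suppose that the set $\cM_0$ of tuples in $\cM$ for which one of (i)--(iv) fails is infinite, and apply Section~\ref{sec:key} to it. We reach a contradiction by verifying all four properties for the tuple chosen at a large $n\in\cN$. All the numbers involved lie in $L$, so we may replace $G_{\Q}$ by $G$.

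By Proposition~\ref{prop:identity}, the components $p_c$ for $c\in\cC$ are exactly the terms. They are therefore non-zero, and they are distinct because they lie in different summands. Put $\cC'=\cC\setminus\{[\alpha_1],\ldots,[\alpha_k]\}$. For $c\in\cC'$ we have $r_c=p_c\neq0$, so \eqref{eq:small} gives
\begin{equation}\label{eq:others}
\vert c\vert\leq\theta\qquad(c\in\cC').
\end{equation}
Fix $n\in\cN$ so large that the numbers $p_c(n)$ for $c\in\cC$ are pairwise distinct, and that $\vert p_c(n)\vert<1$ for $c\in\cC'$. The first requirement can be met by condition (c), and the second by \eqref{eq:others} and \eqref{eq:terms} at $v_0$.

\subsection{Proof of Property (i)}
The numbers $x_i(n)=p_{[\alpha_i]}(n)$ are distinct and non-zero. By Proposition~\ref{prop:identity}, the union of their Galois orbits is $\Omega=\{p_c(n):c\in\cC\}$. The sum of the elements of $\Omega$ is $p(n)\in\Z$. Those other than $x_1(n),\ldots,x_k(n)$ are the $p_c(n)$ with $c\in\cC'$, which have modulus less than $1$.

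\subsection{Proof of Property (ii)}
Since $p_{[\alpha_i]}\neq0$, \eqref{eq:growth} and \eqref{eq:pr} give $\vert\alpha_i\vert_v\leq\rho_v(p)\leq1$ at each non-archimedean $v\in S$. As $\vert\alpha_i\vert_v=1$ for $v\notin S$, the number $\alpha_i$ is an algebraic integer.

\subsection{Proof of Property (iii)}
By Proposition~\ref{prop:identity}, the equation $\sigma x_i(n)=x_j(n)$ reads $p_{[\sigma\alpha_i]}(n)=p_{[\alpha_j]}(n)$. By the choice of $n$, it holds exactly when $[\sigma\alpha_i]=[\alpha_j]$.

\subsection{Proof of Property (iv)}
This is \eqref{eq:others} for $c=[\sigma\alpha_i]$. The proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
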